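\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\N}{\mathbb{N}}
\newcommand{\de}{\delta}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\ro}{\varrho}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Cz}{\mathrm{Cz}}
\newcommand{\inj}{\hat{\otimes}_{\e}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\conv}{\mathrm{conv}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem*{main_theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{problem}{Question}

\begin{document}
\title[The Szlenk power type of tensor products]{The Szlenk power type of tensor products:\\ an elementary proof}
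\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20, 46B28}

\begin{abstract}
We give a short proof of the theorem of Draga and Kochanek that the Szlenk power type of an injective tensor product is the larger of the power types of its factors. The proof works directly with Szlenk derivations and relies only on weak$^\ast$ compactness and the Hahn--Banach theorem. It needs no trees, renormings or separable reduction.
\end{abstract}
\maketitle

\section{Introduction}
The Szlenk index, which goes back to \cite{szlenk}, counts the steps needed to exhaust a~dual ball by deleting small relatively weak$^\ast$-open pieces. When this number is finite at every scale, it grows at most polynomially as the scale shrinks, and the exponent of growth governs the asymptotic smoothness of the space ({\it cf. }\cite{gkl,lancien}). This note is about computing that exponent for injective tensor products.

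Let $X$ be a real or complex Banach space with closed unit ball $B_X$. Given $\e>0$ and a~weak$^\ast$-compact set $K\subset X^\ast$, put
$$
\iota_\e K=K\setminus\bigcup\bigl\{U\colon U\mbox{ is weak$^\ast$-open and }\diam(K\cap U)\leq\e\bigr\}.
$$
This is again a~weak$^\ast$-compact set, so we may define $\iota_\e^0K=K$ and $\iota_\e^{n+1}K=\iota_\e(\iota_\e^nK)$. The condition $\Sz(X)\leq\omega$ means that for each $\e>0$ some $\iota_\e^nB_{X^\ast}$ is empty; the least such $n$ is denoted by $\Sz(X,\e)$. For such a~space the {\it Szlenk power type} is the limit
$$
\mathsf{p}(X)=\lim_{\e\to 0+}\frac{\log\Sz(X,\e)}{\abs{\log\e}},
$$
which is known to exist and to be finite ({\it cf. }\cite[\S 2]{gkl}, \cite{lancien}).

Draga and Kochanek \cite{dk} proved the following formula for the injective tensor product $X\inj Y$. Separability is not assumed; the zero space must of course be excluded.

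\begin{main_theorem}
Let $X$ and $Y$ be nonzero Banach spaces with $\Sz(X)\leq\omega$ and $\Sz(Y)\leq\omega$. Then $\Sz(X\inj Y)\leq\omega$ and
$$
\mathsf{p}(X\inj Y)=\max\{\mathsf{p}(X),\mathsf{p}(Y)\}.
$$
\end{main_theorem}

Their proof passes through asymptotic structures, upper tree estimates, an~embedding theorem into spaces with finite-dimensional decompositions, and a~separable reduction. Causey later found two other proofs. In \cite{causey_flat} he showed by a~short argument that power type asymptotic uniform smoothness passes to injective tensor products. The formula then follows from the renorming theorem of Godefroy, Kalton and Lancien \cite{gkl} and its nonseparable version \cite{causey_xi}, both of which are proved by means of weakly null trees. In \cite{causey_q} he obtained the formula, along with its extensions to operators and higher ordinals, from a~study of seminorms defined by such trees.

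We replace these tools by two elementary lemmas and one induction. Adding up the Szlenk ranks of a~functional over the scales $\de,2\de,3\de,\ldots$ gives a~function on the dual ball which locally decreases by almost the distance travelled. We use these functions to perturb the formula for the injective norm. The result is an~explicit convex function on $X\inj Y$ which controls all the derived sets of the dual ball.

Several ingredients have precedents. Summing over derived sets and scales is familiar from Lancien's renormings \cite{lancien_ukk}. A~convex function close to the norm and with small asymptotic increments is constructed, from trees, in the proof of \cite[Thm.~4.1]{gkl}, and our bound has the same shape as the one in \cite[Thm.~4.5]{gkl}. Slices covered by finitely many small sets are used by Lancien, Proch\'azka and Raja \cite{lpr}. Working on the norming set of elementary tensors $x^\ast\otimes y^\ast$ follows Causey \cite{causey_hulls}. No result of these papers is needed below.

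Section~2 contains the two lemmas. In Section~3 we estimate $\Sz(X\inj Y,\e)$ and deduce the Main Theorem.

\section{Tools}
We write $\N=\{1,2,\ldots\}$ and $\la x^\ast,x\ra=\mathrm{Re}\,x^\ast(x)$. Dual balls always carry the weak$^\ast$ topology. Note that $\iota_\e K$ increases with $K$ and decreases with $\e$, and that $\Sz(X,\e)=1$ for $\e\geq 2$. Thus, if $\Sz(X)\leq\omega$ and $\de>0$, the sum
$$
N_X(\de)=\sum_{j=1}^\infty\bigl(\Sz(X,j\de)-1\bigr)
$$
has only finitely many nonzero terms.

\begin{lemma}\label{rank}
Let $\Sz(X)\leq\omega$ and $\de>0$. There is a~function $f\colon B_{X^\ast}\to[0,\de N_X(\de)]$ such that every $a\in B_{X^\ast}$ has a~neighborhood in $B_{X^\ast}$ on which
$$
f(x^\ast)+\n{x^\ast-a}\leq f(a)+\de.
$$
\end{lemma}
\begin{proof}
For $j\in\N$ and $x^\ast\in B_{X^\ast}$ let $r_j(x^\ast)$ be the largest $n\geq 0$ with $x^\ast\in\iota_{j\de}^nB_{X^\ast}$. Since $r_j\leq\Sz(X,j\de)-1$, the function $f=\de\sum_{j=1}^\infty r_j$ takes values in $[0,\de N_X(\de)]$.

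Fix $a\in B_{X^\ast}$ and put $K_j=\iota_{j\de}^{r_j(a)}B_{X^\ast}$. As $a\in K_j\setminus\iota_{j\de}K_j$, there is a~weak$^\ast$-open set $U_j\ni a$ with $\diam(K_j\cap U_j)\leq j\de$. For $j\de\geq 2$ we take $U_j=X^\ast$, so that $U=\bigcap_jU_j$ is weak$^\ast$-open.

Let $x^\ast\in U\cap B_{X^\ast}$. For every $j$ we have $x^\ast\notin\iota_{j\de}K_j$, that is, $r_j(x^\ast)\leq r_j(a)$. If $j\de<\n{x^\ast-a}$, then even $x^\ast\notin K_j$, that is, $r_j(x^\ast)\leq r_j(a)-1$. There are at least $\n{x^\ast-a}/\de-1$ such $j$'s, whence $f(x^\ast)\leq f(a)-\n{x^\ast-a}+\de$.
\end{proof}

\begin{lemma}\label{cover}
Let $Z$ be a~Banach space, $K\subset Z^\ast$ a~weak$^\ast$-compact set and $W\subset Z^\ast$ a~weak$^\ast$-open set. If $K\cap W\subset C+\ro B_{Z^\ast}$ for some norm compact set $C$ and some $\ro>0$, then $W\cap\iota_{5\ro}K=\varnothing$.
\end{lemma}
\begin{proof}
Cover $K\cap W$ by finitely many closed balls of radius $5\ro/4$; these are weak$^\ast$-closed. Given $z^\ast\in K\cap W$, remove from $W$ those of the balls which do not contain $z^\ast$. What remains is a~weak$^\ast$-open set $U\ni z^\ast$. Each point of $K\cap U$ shares a~ball with $z^\ast$, so it lies within $5\ro/2$ of $z^\ast$. Hence $\diam(K\cap U)\leq 5\ro$ and $z^\ast\notin\iota_{5\ro}K$.
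\end{proof}

\section{The tensor product}
Throughout this section $X$ and $Y$ are as in the Main Theorem, $Z=X\inj Y$ and $P=B_{X^\ast}\times B_{Y^\ast}$. The space $P$ is compact by the Banach--Alaoglu theorem. By the definition of the injective norm ({\it cf. }\cite[Ch.~3]{ryan}), each $x^\ast\otimes y^\ast$ is a~functional on $Z$ of norm $\n{x^\ast}\n{y^\ast}$, and
$$
\n{u}=\sup_{(x^\ast,y^\ast)\in P}\la x^\ast\otimes y^\ast,u\ra\quad\mbox{for }u\in Z.
$$
For each $u\in Z$ the function $(x^\ast,y^\ast)\mapsto(x^\ast\otimes y^\ast)(u)$ is continuous on $P$. This is clear for finite sums of elementary tensors, and follows for all $u$ by uniform approximation.

\begin{proposition}\label{estimate}
For every $\de>0$ we have
$$
\Sz(Z,20\de)\leq 1+N_X(\de)+N_Y(\de).
$$
In particular, $\Sz(Z)\leq\omega$.
\end{proposition}
\begin{proof}
Let $f$ and $g$ be the functions given by Lemma~\ref{rank} for $X$ and $Y$, respectively. Define
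$$
\p(u)=\sup_{(x^\ast,y^\ast)\in P}\bigl(\la x^\ast\otimes y^\ast,u\ra+f(x^\ast)+g(y^\ast)\bigr)\quad\mbox{for }u\in Z.
$$
Then $\p(u)\geq\n{u}$ and $\p(0)\leq\de(N_X(\de)+N_Y(\de))$.

We {\it claim} that for each $u\in Z$ there is a~finite set $F\subset Z^\ast$ such that
\begin{equation}\label{increment}
\p(u+v)\leq\p(u)+\max_{h\in F}\,\la h,v\ra+3\de\quad\mbox{for all }v\in B_Z.
\end{equation}
Indeed, every $(a,b)\in P$ has an~open neighborhood in $P$ whose points $(x^\ast,y^\ast)$ satisfy
\begin{align*}
f(x^\ast)+\n{x^\ast-a}&\leq f(a)+\de,\\
g(y^\ast)+\n{y^\ast-b}&\leq g(b)+\de,\\
\la x^\ast\otimes y^\ast,u\ra&\leq\la a\otimes b,u\ra+\de.
\end{align*}
Moreover, for $v\in B_Z$ the identity $x^\ast\otimes y^\ast-a\otimes b=(x^\ast-a)\otimes y^\ast+a\otimes(y^\ast-b)$ gives
$$
\la x^\ast\otimes y^\ast,v\ra\leq\la a\otimes b,v\ra+\n{x^\ast-a}+\n{y^\ast-b}.
$$
When we add these four inequalities, the norms cancel. So on this neighborhood
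$$
\la x^\ast\otimes y^\ast,u+v\ra+f(x^\ast)+g(y^\ast)\leq\p(u)+\la a\otimes b,v\ra+3\de.
$$
Finitely many such neighborhoods cover $P$, and \eqref{increment} holds with $F$ consisting of the corresponding functionals $a\otimes b$.

Now put $K_n=\iota_{20\de}^nB_{Z^\ast}$. We prove by induction on $n\geq 0$ that
\begin{equation}\label{drop}
\la z^\ast,u\ra\leq\p(u)-n\de\quad\mbox{for all }z^\ast\in K_n\mbox{ and }u\in Z.
\end{equation}
For $n=0$ this follows from $\n{u}\leq\p(u)$. Assume \eqref{drop} for some $n$, fix $u\in Z$, and take $F$ as in \eqref{increment}. We have to show that $K_{n+1}$ misses the weak$^\ast$-open half-space
$$
W=\bigl\{z^\ast\in Z^\ast\colon\la z^\ast,u\ra>\p(u)-(n+1)\de\bigr\}.
$$
Let $z^\ast\in K_n\cap W$. For every unit vector $v\in Z$, the inductive hypothesis applied to $u+v$, the definition of $W$ and \eqref{increment} yield
$$
\la z^\ast,v\ra=\la z^\ast,u+v\ra-\la z^\ast,u\ra\leq\p(u+v)-\p(u)+\de\leq\max_{h\in F}\,\la h,v\ra+4\de.
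$$
The right-hand side is the maximum of $\la\,\cdot\,,v\ra$ over the weak$^\ast$-compact convex set $\conv\,F+4\de B_{Z^\ast}$. By the Hahn--Banach separation theorem, $z^\ast$ belongs to this set. Since $\conv\,F$ is norm compact, Lemma~\ref{cover} with $\ro=4\de$ gives $W\cap K_{n+1}=\varnothing$, and the induction is complete.

If $K_n\neq\varnothing$, then \eqref{drop} with $u=0$ shows that $n\leq\p(0)/\de\leq N_X(\de)+N_Y(\de)$.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Write $p=\max\{\mathsf{p}(X),\mathsf{p}(Y)\}$, and fix $b\in Y^\ast$ of norm one. The map $x^\ast\mapsto x^\ast\otimes b$ from $B_{X^\ast}$ to $B_{Z^\ast}$ is weak$^\ast$-continuous and preserves distances. By induction on $n$, it therefore sends $\iota_\e^nB_{X^\ast}$ into $\iota_\e^nB_{Z^\ast}$. Hence $\Sz(X,\e)\leq\Sz(Z,\e)$, and likewise for $Y$. This proves that $\mathsf{p}(Z)\geq p$.

If $X$ and $Y$ are finite-dimensional, then so is $Z$, and all three power types vanish. Suppose then that $X$, say, is infinite-dimensional. Every weak$^\ast$-neighborhood of a~point of $X^\ast$ contains a~line through that point, so $rB_{X^\ast}\subset\iota_\e((r+\e)B_{X^\ast})$ for all $r\geq 0$ and $\e>0$. It follows that $0\in\iota_{1/n}^nB_{X^\ast}$ for each $n\in\N$, and thus $p\geq 1$.

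Take any $q>p$; in particular, $q>1$. There is a~constant $C$ such that $\Sz(X,\e)-1$ and $\Sz(Y,\e)-1$ are at most $C\e^{-q}$ for all $\e>0$. For small $\e$ this comes from the definition of the power type, and for the remaining $\e$ from the fact that both functions are nonincreasing and vanish on $[2,\infty)$. Proposition~\ref{estimate} now gives
$$
\Sz(Z,20\de)\leq 1+2C\de^{-q}\sum_{j=1}^\infty j^{-q}\quad\mbox{for all }\de>0.
$$
The series converges, so $\mathsf{p}(Z)\leq q$. Letting $q$ decrease to $p$ finishes the proof.
\end{proof}

\begin{remark}
The inequalities \eqref{drop} survive the passage to weak$^\ast$-closed convex hulls. The same induction therefore bounds the convex Szlenk index $\Cz(Z,20\de)$ of \cite{gkl}, for which such a~hull is taken after each derivation. With the scalar field as $Y$ we get $\Cz(X,20\de)\leq 1+N_X(\de)$. Grouping the terms of $N_X(\de)$ dyadically recovers the estimate of \cite[Thm.~4.5]{gkl} for spaces with $\Sz(X)\leq\omega$.
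\end{remark}

If the $\e$-Szlenk indices of $X$ and $Y$ are of order $1/\e$, then the bound in Proposition~\ref{estimate} is larger than these by a~logarithmic factor. Our argument does not decide whether that factor can be removed.

\begin{problem}
Is there an~absolute constant $C$ such that
$$
\Sz(X\inj Y,C\e)\leq C\max\{\Sz(X,\e),\Sz(Y,\e)\}
$$
for all $\e>0$ and all $X$, $Y$ with Szlenk index at most $\omega$?
\end{problem}

\end{document}
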